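# A short proof that the moduli space of (1,11)-polarized abelian surfaces is birational to Klein's cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Gross and Popescu that $\mathcal A_{11}^{lev}$ is birational to the Klein cubic threefold. Two intersection counts on a smooth abelian surface replace the degeneration arguments of the original proof, and Klein's equation appears as a telescoping sum. The rationality of $\mathcal A_9^{lev}$ follows in the same way.

---

Siegel modular threefolds of large level tend to be of general type, while those of small level can often be identified with classical varieties. We write $\mathcal A_d^{lev}$ for the threefold which classifies complex abelian surfaces together with a polarization of type $(1,d)$ and a canonical level structure. The purpose of this note is to give a simpler proof of the following theorem of Gross and Popescu [GP2].

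**Theorem 0.1.** *There is a birational map from $\mathcal A_{11}^{lev}$ to the Klein cubic*
$$\mathcal K=\Big\{\sum_{k\in\mathbf Z_5}y_k^2y_{k+1}=0\Big\}\subset\mathbf P^4 .$$
*Consequently $\mathcal A_{11}^{lev}$ is unirational and is not rational.*

The map is explicit. In canonical theta coordinates, a general surface $A\subset\mathbf P^{10}$ lies on exactly one quadric of the form
$$y_0y_1\,x_1x_{10}+y_1y_2\,x_3x_8+y_2y_3\,x_9x_2+y_3y_4\,x_5x_6+y_4y_0\,x_4x_7=0,$$
and we send $A$ to $(y_0:\dots:y_4)$.

The proof in [GP2], which is the only one we know of, assigns to $A$ the point of $\mathrm{Gr}(2,6)$ defined by the quadrics containing it. The hard step is the generic injectivity of this assignment. It rests on [GP1, Theorem 6.5], where the ideal of a general $A$ is shown to be generated by quadrics, using degenerations to Stanley–Reisner schemes and the equations of secant varieties of elliptic curves. The closure of the image is then identified with a smooth Fano threefold of degree 14. That threefold is birational to $\mathcal K$ by a construction of Fano and Iskovskikh (see [Pu]).

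Our observation is that one need not know that the quadrics cut out $A$. We show that they determine its six odd 2-torsion points. The Heisenberg translates of these points number $6\cdot121=726$, which is so many that every quartic through them contains $A$. Since $A$ is easily seen to be an intersection of quartics, injectivity follows, and it holds for all surfaces of Picard number one. No degenerations, modular curves, character tables or results on Fano threefolds of degree 14 are needed.

Several ingredients are not new. The map to the Grassmannian, the matrix $S$, the description of its kernel for general $A$, and the linear relations among its Pfaffians are due to Gross and Popescu [GP1], [GP2]. Quadratic normality, which we obtain along the way, is due to Lazarsfeld [Laz]. Lemma 1.1 is a weak form of results of Iyer [Iy] and Agostini [Ag], and its proof is an elementary version of the Koszul argument in [Ag]. The use of multiplicities of symmetric curves at half periods is classical; compare [Bau]. The monomial substitution in the last step appears in work of Cheltsov, Krylov and Ma'u [CKM, §4], who use it to relate $\mathcal K$ to the threefold of degree 14. Whatever we need of these results is proved below.

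## 1 Preliminaries

We first recall the standard facts on theta coordinates; see [LB, Chapters 4, 6, 8 and 10]. Let $x_i$, $i\in\mathbf Z_{11}$, be coordinates on $\mathbf P^{10}$, let $\xi=e^{2\pi i/11}$, and put
$$(\sigma x)_i=x_{i+1},\qquad(\tau x)_i=\xi^ix_i,\qquad(\iota x)_i=x_{-i}.$$
The subgroup $G=\langle\sigma,\tau\rangle$ of $\mathrm{PGL}_{11}$ is isomorphic to $\mathbf Z_{11}^2$ and is its own centralizer. The fixed locus of $\iota$ is the disjoint union of
$$\mathbf P^+=\{x_i=x_{-i}\}\cong\mathbf P^5\qquad\text{and}\qquad\mathbf P^-=\{x_i=-x_{-i}\}\cong\mathbf P^4 .$$

Let $L$ be an ample line bundle of type $(1,11)$ on an abelian surface $A$. Then $L\cdot L=22$. For $n>0$ we have $h^0(L^n)=11n^2$, and the higher cohomology of $L^n$ vanishes. A canonical level structure is a symplectic basis $(s,t)$ of the group $K(L)\cong\mathbf Z_{11}^2$ of translations preserving $L$.

The moduli space $\mathcal A_{11}^{lev}$ is an irreducible quasi-projective threefold. Outside a countable union of proper closed subvarieties, the Néron–Severi group of $A$ is generated by $L$. Such a surface contains no elliptic curve, so $L$ is very ample by Reider's theorem.

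For a suitable symmetric $L$ in the given class, the canonical theta functions then embed $A$ in $\mathbf P^{10}$ in such a way that $\sigma$ and $\tau$ induce the translations by $s$ and $t$, and $\iota$ induces $-1$. Ten of the sixteen points of $A[2]$ lie in $\mathbf P^+$. The other six, the *odd* ones, form the set
$$\Sigma_A=A\cap\mathbf P^-.$$

The image of $A$ depends only on the point of $\mathcal A_{11}^{lev}$, since two such embeddings differ by a translation of $A$ and a projectivity centralizing $G$. These images form an algebraic family over a dense open subset of $\mathcal A_{11}^{lev}$. Conversely, the image determines the moduli point: the abelian surface is its group of translations, the polarization is the hyperplane class, and the level structure is $(\sigma,\tau)$.

By a *standard surface* we mean a surface $A\subset\mathbf P^{10}$ obtained in this way, with $\mathrm{NS}(A)=\mathbf ZL$. The permutation $(\mu x)_i=x_{3i}$ commutes with $\iota$ and satisfies $\sigma\mu=\mu\sigma^3$ and $\tau\mu=\mu\tau^4$. Hence $\mu(A)$ is again standard; it corresponds to the level structure $(3s,4t)$.

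We shall use two general lemmas.

**Lemma 1.1.** *Let $A\subset\mathbf P^N$ be an abelian surface embedded by a complete linear system $|L|$. If $H^0(\mathcal O_{\mathbf P^N}(2))\to H^0(L^2)$ is surjective, then $A$ is an intersection of quartics.*

*Proof.* Four linearly independent sections of $L$ without common zeros give an exact Koszul complex
$$0\to L^{-1}\xrightarrow{\ \alpha\ }\mathcal O_A^{\oplus4}\to L^{\oplus6}\to(L^2)^{\oplus4}\xrightarrow{\ \beta\ }L^3\to0 .$$
The map $H^2(\alpha)$ is Serre dual to the inclusion $\mathbf C^4\subset H^0(L)$, so $H^2(\operatorname{coker}\alpha)=0$. Since $H^1(L)=0$, it follows that $H^1(\ker\beta)=0$. Thus $\beta$ is surjective on global sections, and the hypothesis gives $H^1(\mathcal I_A(3))=0$.

For $i\ge2$, the group $H^i(\mathcal I_A(4-i))$ is a quotient of $H^{i-1}(L^{4-i})=0$. So $\mathcal I_A$ is 4-regular, and $\mathcal I_A(4)$ is globally generated [Mum2, Lecture 14]. ∎

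**Lemma 1.2.** *Let $f:Y\dashrightarrow Y'$ be a rational map of irreducible complex varieties of the same dimension. If $f$ is defined and injective outside a countable union of proper closed subvarieties $Y_n$, then $f$ is birational.*

*Proof.* An irreducible curve through a point outside $\bigcup Y_n$ meets that union in a countable set, so it is not contracted. Hence $f$ is generically finite and dominant. A very general point of $Y'$ has $\deg f$ preimages, and none of them lies in any $Y_n$. Therefore $\deg f=1$. ∎

## 2 Abelian surfaces of type (1,11)

Throughout this section $A$ is a standard surface. We begin with the two intersection counts.

**Lemma 2.1.**

1) *Let $n\le10$, and let $Z\subset A$ be a $G$-invariant set of more than $22n^2$ points. Then every hypersurface of degree $n$ containing $Z$ contains $A$.*

2) *No five points of $\Sigma_A$ lie in a hyperplane of $\mathbf P^-$.*

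*Proof.* 1) Suppose not. Then the linear system of divisors in $|L^n|$ passing through $Z$ is nonempty. It is $G$-invariant, and hence so is its fixed part $F$. The class of $F$ is $mL$ with $0\le m\le n$.

As $G$ acts freely, $F$ is the pull-back of a divisor on $A/G$. Therefore $121$ divides $F\cdot F=22m^2$, which forces $m=0$. The system thus has two members without a common component. They meet in at most $22n^2$ points, and both contain $Z$, a contradiction.

2) Suppose that such a hyperplane exists. Together with $\mathbf P^+$ it spans a hyperplane $\{\ell=0\}$ of $\mathbf P^{10}$, where $\ell$ is odd, that is, $\ell\circ\iota=-\ell$. Let $D\in|L|$ be the divisor of $\ell$. It is reduced and irreducible, because $L$ generates $\mathrm{NS}(A)$.

The curve $D$ passes through the ten points of $A\cap\mathbf P^+$, and it is singular at each of the five given points. Indeed, at such a point $P$ choose an odd linear form $\ell'$ with $\ell'(P)\ne0$. The local equation $\ell/\ell'$ of $D$ is $\iota$-invariant, while $\iota$ acts on $T_PA$ by $-1$, so its differential at $P$ vanishes.

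For $a\in A[2]$, put $m_a=1$ at the ten points, $m_a=2$ at the five points, and $m_a=0$ at the remaining point. A nonzero $e\in A[2]$ does not lie in $K(L)$, which has odd order. Hence $D+e\neq D$, and
$$22=D\cdot(D+e)\ \ge\sum_{a\in A[2]}m_am_{a+e}.$$
Summing over the fifteen choices of $e$ gives
$$330\ \ge\ \Big(\sum m_a\Big)^2-\sum m_a^2=400-30=370,$$
which is absurd. ∎

The $\tau$-invariant quadratic forms are
$$q_v=\sum_{i=0}^5v_i\,x_ix_{-i},\qquad v\in\mathbf C^6,$$
where we regard the indices of $v$ as elements of $\mathbf Z_{11}/\pm1$. Put
$$W_A=\{v\in\mathbf C^6\mid q_v\text{ vanishes on }A\}.$$

The matrices $\sigma$ and $\tau$ act compatibly on $H^0(\mathcal O_{\mathbf P^{10}}(2))$ and $H^0(L^2)$, with commutator $\xi^{\pm2}$. Thus $\sigma$ permutes the eleven eigenspaces of $\tau$ cyclically in both spaces. The restriction map is therefore the direct sum of eleven copies of its $\tau$-invariant part, which is a map $\mathbf C^6\to\mathbf C^4$ with kernel $W_A$. In particular $\dim W_A\ge2$, and if equality holds then the hypothesis of Lemma 1.1 is satisfied.

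For $x\in\mathbf P^-$, the product $S_{ij}=x_{j+i}x_{j-i}$ depends only on $\pm i$ and $\pm j$. In the coordinates $x_1,\dots,x_5$ of $\mathbf P^-$, these products form the skew-symmetric matrix
$$S=(S_{ij})_{0\le i,j\le5}=\begin{pmatrix}
0&x_1^2&x_2^2&x_3^2&x_4^2&x_5^2\\
&0&x_1x_3&x_2x_4&x_3x_5&-x_4x_5\\
&&0&x_1x_5&-x_2x_5&-x_3x_4\\
&&&0&-x_1x_4&-x_2x_3\\
&&&&0&-x_1x_2\\
&&&&&0
\end{pmatrix},$$
of which we display the upper half. Each of the fifteen quadratic monomials occurs exactly once above the diagonal. Hence
$$\Phi:\textstyle\bigwedge^2\mathbf C^6\to H^0(\mathcal O_{\mathbf P^-}(2)),\qquad v\wedge w\mapsto vSw^t,$$
is an isomorphism.

**Theorem 2.2.**

1) *For every $P\in\Sigma_A$ we have $\ker S(P)=W_A$.*

2) *The space $W_A$ has dimension 2, and $\Sigma_A$ is the zero set of $\Phi(W_A\wedge\mathbf C^6)$.*

3) *If $A'$ is a standard surface with $W_{A'}=W_A$, then $A'=A$.*

*Proof.* 1) We have $q_v(\sigma^jP)=\sum_iv_iS_{ij}(P)$, and $q_v$ is $\tau$-invariant. So $v\in\ker S(P)$ if and only if $q_v$ vanishes on the orbit $GP$. This orbit has $121>22\cdot2^2$ points, and Lemma 2.1 1) applies.

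2) By Lemma 2.1 2), there are coordinates $z_1,\dots,z_5$ on $\mathbf P^-$ in which $\Sigma_A$ consists of the five coordinate points and $(1:\dots:1)$. The quadrics through $\Sigma_A$ form the 9-dimensional space
$$I=\Big\{\sum_{i<j}a_{ij}z_iz_j\ \Big|\ \sum_{i<j}a_{ij}=0\Big\}.$$
At a common zero of $I$ the ten products $z_iz_j$ are equal. If they vanish, the point is a coordinate point, and otherwise it is $(1:\dots:1)$. Thus the zero set of $I$ is $\Sigma_A$.

By 1) we have $\Phi(W_A\wedge\mathbf C^6)\subset I$. With $r=\dim W_A\ge2$, the left side has dimension $15-\binom{6-r}2$. This equals $9$ for $r=2$ and is larger for $r>2$. Hence $r=2$ and $\Phi(W_A\wedge\mathbf C^6)=I$.

3) By 2) we have $\Sigma_A=\Sigma_{A'}$, so $Z=G\Sigma_A$ lies on both surfaces. Since $G$ has odd order, distinct points of $A[2]$ lie in distinct orbits. Thus $Z$ has $726>22\cdot4^2$ points. By Lemma 2.1 1), every quartic containing $A'$ contains $A$. But $\dim W_{A'}=2$, so $A'$ is an intersection of quartics by Lemma 1.1. Therefore $A\subset A'$, and the two surfaces coincide. ∎

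In the family of embedded surfaces, $W_A$ is the kernel of a map of vector bundles. We have therefore obtained a rational map
$$\Theta:\mathcal A_{11}^{lev}\dashrightarrow\mathrm{Gr}(2,6),\qquad A\mapsto W_A,$$
which is injective on standard surfaces. Let $X$ be the closure of its image. It is irreducible, and the points $W_A$ with $A$ standard are dense in it.

Write $p_{ij}=v_iw_j-v_jw_i$ for the Plücker coordinates of the plane $\langle v,w\rangle$. The powers $3^k=1,3,9,5,4$ represent the five nonzero classes of $\mathbf Z_{11}/\pm1$, so we may rename these coordinates
$$b_k=p_{0,3^k},\qquad c_{kl}=p_{3^k,3^l}\qquad(k,l\in\mathbf Z_5).$$
Replacing $A$ by $\mu(A)$ replaces $p_{ij}$ by $p_{3i,3j}$. Hence $X$ is invariant under the cyclic shift of the indices in $\mathbf Z_5$.

**Lemma 2.3.** *For every $k\in\mathbf Z_5$ we have $c_{k+1,k+3}=-b_k$ on $X$, and $b_k$ does not vanish identically on $X$.*

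*Proof.* Let $P\in\Sigma_A$. By Theorem 2.2, the 2-form $S(P)$ has rank 4 and kernel $W_A$. Its exterior square therefore spans $\bigwedge^4W_A^\perp$. In coordinates, this says that up to a common nonzero factor $p_{ij}$, for $i<j$, is $(-1)^{i+j}$ times the Pfaffian of $S(P)$ on the other four indices. From the matrix we read off
$$\begin{aligned}
S_{23}S_{45}-S_{24}S_{35}+S_{25}S_{34}&=-x_1^2x_2x_5-x_2^2x_3x_5+x_1x_3x_4^2\\
&=S_{01}S_{24}-S_{02}S_{14}+S_{04}S_{12}.
\end{aligned}$$
Thus $p_{35}=-p_{01}$, that is, $c_{13}=-b_0$. The other four relations follow by shifting the indices.

Suppose that one $b_k$ vanishes on $X$. By the shift they all do, and so do all the $c_{k,k+2}$. The Plücker relation $c_{01}c_{23}-c_{02}c_{13}+c_{03}c_{12}=0$ becomes $c_{01}c_{23}=0$. As $X$ is irreducible, one of the $c_{k,k+1}$ vanishes on $X$, and hence all of them do. Then all fifteen Plücker coordinates vanish, which is impossible. ∎

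*Proof of Theorem 0.1.* Let $X^\circ\subset X$ be the dense open set where all $b_k$ are nonzero. The substitution
$$b_k=y_ky_{k+1}$$
is an automorphism of the complement of the coordinate hyperplanes in $\mathbf P^4$. In homogeneous coordinates its inverse is $y_k=b_kb_{k+2}b_{k+4}$. It therefore defines a morphism $y:X^\circ\to\mathbf P^4$.

Let $W\in X^\circ$, and choose homogeneous coordinates $y_0,\dots,y_4$ for $y(W)$. Then $W$ has a basis $v,w$ with
$$v_0=1,\qquad w_0=0,\qquad w_{3^k}=b_k=y_ky_{k+1}.$$
Write $v_{3^k}=t_kb_k$, so that $c_{kl}=b_kb_l(t_k-t_l)$. The relations of Lemma 2.3 become
$$t_{k+3}-t_{k+1}=\frac{b_k}{b_{k+1}b_{k+3}}=\frac{y_k^2\,y_{k+1}}{y_0y_1y_2y_3y_4}\qquad(k\in\mathbf Z_5).\tag{$*$}$$
The left sides add up to zero, so $y(W)\in\mathcal K$.

Moreover, $y$ determines $w$, and by $(*)$ it determines the $t_k$ up to a common additive constant. In other words, it determines $v$ modulo $w$. Hence $y:X^\circ\to\mathcal K$ is injective.

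The cubic $\mathcal K$ is smooth. Indeed, at a singular point we would have $y_{k-1}^2=-2y_ky_{k+1}$ for all $k$. Multiplying these five equations gives $33\prod y_k^2=0$, so one coordinate vanishes, and the equations then force all of them to vanish. In particular $\mathcal K$ is an irreducible threefold.

By Theorem 2.2 3) and Lemma 1.2, the composition $y\circ\Theta:\mathcal A_{11}^{lev}\dashrightarrow\mathcal K$ is birational. Finally, every smooth complex cubic threefold is unirational and not rational [CG]. ∎

**Remark 2.4.** The quadric displayed in the introduction is $q_w$. Passing from $W$ to $w$ amounts to intersecting a line in $\mathbf P^5$ with the hyperplane $v_0=0$. The last step of the proof is thus the Fano–Iskovskikh construction, carried out for this particular hyperplane in place of the general one used in [GP2].

## 3 Abelian surfaces of type (1,9)

The same argument gives the other result of [GP2]. Nothing in this section is needed for Theorem 0.1.

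**Theorem 3.1.** *The moduli space $\mathcal A_9^{lev}$ is rational.*

*Proof.* We use the notation above with $9$ in place of $11$. Now $|G|=81$, $L\cdot L=18$, $\mathbf P^-\cong\mathbf P^3$, and $W_A$ is the kernel of a map $\mathbf C^5\to\mathbf C^4$.

Lemma 2.1 1) holds for $n\le8$, with the bound $18n^2$. Indeed, if a divisor of class $mL$ descends to $A/G$, then the $m$-th power of the Weil pairing on $K(L)$ is trivial [Mum1, §23], so $9$ divides $m$.

No four of the six points of $\Sigma_A$ are coplanar, since the count in Lemma 2.1 2) would give $270\ge18^2-26=298$. Six such points of $\mathbf P^3$ impose independent conditions on quadrics, as one sees using pairs of planes. They are also cut out by quadrics [Ha, Theorem 1.4].

The matrix $S$ is now $5\times5$, and $\Phi$ is again an isomorphism. With $r=\dim W_A\ge1$, the dimension count in Theorem 2.2 reads $10-\binom{5-r}2\le4$, so $r=1$ and equality holds. As $81>18\cdot2^2$ and $6\cdot81>18\cdot4^2$, the proof of that theorem shows that $W_A=\ker S(P)$ for $P\in\Sigma_A$, and that $A\mapsto W_A\in\mathbf P^4$ is injective on standard surfaces.

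The line $\ker S(P)$ is spanned by the vector $v$ whose entry $v_i$ is $(-1)^i$ times the Pfaffian omitting the index $i$. The Pfaffians omitting $0$ and $3$ both equal
$$-x_1^2x_2x_3+x_2^2x_3x_4+x_1x_3x_4^2 .$$
The image therefore lies in $\{v_0+v_3=0\}\cong\mathbf P^3$, and Lemma 1.2 completes the proof. ∎
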